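\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\hcag}{Helly circular-arc graph}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{Helly Circular-Arc Graphs: All Minimal Forbidden\\
  Induced Subgraphs and Their Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is a \hcag\ if it can be represented by arcs on a circle so that the arcs of each clique share a point. Cao, Grippo, and Safe [Discrete Appl.\ Math.\ 2017] determined the minimal forbidden induced subgraphs of \emph{normal} \hcag s and showed how to find one in linear time. We obtain both results without normality. This settles the problem of characterizing \hcag s by forbidden induced subgraphs, which had been solved only within restricted classes of graphs. The list consists of Safe's essential obstacles, one further infinite family, and fourteen graphs on at most ten vertices. Given any graph, our algorithm returns in linear time either a Helly circular-arc model or an induced subgraph from the list.
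\end{abstract}

\noindent{\small\emph{Keywords}: certifying algorithms, circular-ones property, Helly circular-arc graphs, minimal forbidden induced subgraphs, obstacles.}

\section{Introduction}

Graphs are finite and simple, and ``contains'' always refers to induced subgraphs. A \emph{circular-arc model} of a graph assigns to each vertex an arc of a circle, with intersecting arcs corresponding exactly to adjacent vertices. The model is \emph{Helly} if the arcs of every clique have a common point, and \emph{normal} if no two arcs cover the circle. Graphs that have a model, a Helly model, or a model with both properties are called \emph{circular-arc graphs}, \emph{\hcag s}, and \emph{normal \hcag s}, respectively. The three classes are nested, and all of them include the interval graphs.

Each of these classes is determined by its minimal forbidden induced subgraphs. For interval graphs these were found by Lekkerkerker and Boland~\cite{lb}. For circular-arc graphs the question goes back to 1964~\cite{hdk} and is unanswered, although Francis, Hell, and Stacho~\cite{fhs} gave a characterization by obstructions of another kind. Cao, Grippo, and Safe~\cite{cgs} found the list for normal \hcag s, completing work of Lin, Soulignac, and Szwarcfiter~\cite{lss}.

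The algorithmic counterpart is to exhibit such a subgraph when a graph is rejected. The algorithm of~\cite{cgs} does this in linear time for normal \hcag s. Circular-arc graphs~\cite{mcconnell} and \hcag s~\cite{joeris} can also be recognized in linear time, but on a general input these algorithms give no forbidden subgraph. Extracting one by trying to delete each vertex in turn multiplies the running time by the number of vertices.

We review what is known about \hcag s, which were introduced by Gavril~\cite{gavril}. Joeris et al.~\cite{joeris} proved that a \emph{circular-arc} graph is a \hcag\ if and only if it contains no obstacle. An \emph{obstacle} consists of a clique $\{v_1,\dots,v_k\}$ with $k\ge3$, called its \emph{core}, and, for each $i$ modulo $k$, either
\begin{itemize}
\item a vertex $w_i$ whose non-neighbors in the core are exactly $v_i$ and $v_{i+1}$, or
\item two adjacent vertices $u_i$ and $z_i$ whose only non-neighbors in the core are $v_i$ and $v_{i+1}$, respectively.
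\end{itemize}
The vertices outside the core are the \emph{witnesses}; it is allowed that $z_{i-1}=u_i$. An obstacle is \emph{essential} if it can be labeled so that every edge between witnesses either is some $u_iz_i$ or joins two witnesses whose sets of non-neighbors in the core are comparable by inclusion. Safe~\cite{safe-obstacles} showed that the essential obstacles are exactly those minimal forbidden induced subgraphs of \hcag s that are circular-arc graphs. He also treated graphs with no claw and no $5$-wheel. Cao, Derbisz, and Krawczyk~\cite{cdk} handled split graphs. Cao and Krawczyk found all minimal chordal graphs that are not circular-arc graphs~\cite{ck3}. In~\cite{ck2} they described $C_4$-free \hcag s by configurations in auxiliary graphs, and announced a list for $C_4$-free circular-arc graphs. The unrestricted problem for \hcag s is stated as open in both~\cite{safe-obstacles} and~\cite{ck2}.

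Our first result solves it. All the graphs that have to be added to those of~\cite{safe-obstacles} come from forbidden graphs of~\cite{cgs} by a single operation.

\begin{definition}
  Let $H$ be a graph and $F\subseteq E(H)$. The graph $H\diamond F$ is obtained from $H$ by deleting the edges of $F$ and adding, for each $e\in F$, a vertex $b_e$ adjacent to every other vertex, old or new, except the two ends of $e$. A vertex of $H$ is \emph{covered} if it is an end of an edge of $F$.
\end{definition}

A \emph{hole} is an induced cycle of length at least four, and $H^*$ denotes $H$ plus an isolated vertex. Small graphs are named as in~\cite{cgs}; see Fig.~\ref{fig:small}. The \emph{long claw} is $K_{1,3}$ with every edge subdivided once. The \emph{twin-$C_5$} and \emph{FIS-2} consist of two vertices joined by three internally disjoint paths, of lengths $2,2,3$ and $2,3,3$, respectively. The \emph{domino} is the grid with two rows of three vertices. Joining the ends of one row gives \emph{FIS-1}, and doing so in both rows gives $\overline{C_6}$. The graph $\overline{C_5+K_2}$ consists of a $5$-hole and two nonadjacent vertices adjacent to all of it.

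\begin{figure}[t]
  \centering\footnotesize
  \begin{tikzpicture}[scale=.85]
    \begin{scope}[shift={(2.7,-.15)}]
      \fill (0,0) circle (2pt);
      \foreach \a in {90,210,330} {
        \draw (0,0)--(\a:.5);
        \draw[dashed,thick] (\a:.5)--(\a:1.1);
        \fill (\a:.5) circle (2pt);
        \fill (\a:1.1) circle (2pt);
      }
      \node at (0,-1) {long claw};
    \end{scope}
    \begin{scope}[shift={(5.4,0)}]
      \draw (.5,-.7)--(0,0)--(1.8,0)--(1.3,-.7) (0,0)--(.9,.7)--(1.8,0);
      \draw[dashed,thick] (.5,-.7)--(1.3,-.7);
      \foreach \x/\y in {0/0,.9/0,1.8/0,.9/.7,.5/-.7,1.3/-.7} \fill (\x,\y) circle (2pt);
      \node at (.9,-1.15) {twin-$C_5$};
    \end{scope}
    \begin{scope}[shift={(9,0)}]
      \draw (.5,-.7)--(0,0)--(1.8,0)--(1.3,-.7) (0,0)--(.5,.7) (1.3,.7)--(1.8,0);
      \draw[dashed,thick] (.5,-.7)--(1.3,-.7) (.5,.7)--(1.3,.7);
      \foreach \x/\y in {0/0,.9/0,1.8/0,.5/.7,1.3/.7,.5/-.7,1.3/-.7} \fill (\x,\y) circle (2pt);
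      \node at (.9,-1.15) {FIS-2};
    \end{scope}
    \begin{scope}[shift={(0,-2.7)}]
      \draw (0,0)--(.9,.7)--(1.8,0)--(.9,-.7)--(0,0)--(1.8,0);
      \foreach \x/\y in {0/0,.9/0,1.8/0,.9/.7,.9/-.7} \fill (\x,\y) circle (2pt);
      \node at (.9,-1.25) {$K_{2,3}$};
    \end{scope}
    \foreach \s in {2.8,5.5,8.2} {
      \begin{scope}[shift={(\s,-2.7)}]
        \draw (0,-.4) rectangle (1.6,.4);
        \draw (.8,-.4)--(.8,.4);
        \foreach \x in {0,.8,1.6} {\fill (\x,.4) circle (2pt); \fill (\x,-.4) circle (2pt);}
      \end{scope}
    }
    \draw (5.5,-2.3) to[bend left=45] (7.1,-2.3);
    \draw (8.2,-2.3) to[bend left=45] (9.8,-2.3);
    \draw (8.2,-3.1) to[bend right=45] (9.8,-3.1);
    \node at (3.6,-3.95) {domino};
    \node at (6.3,-3.95) {FIS-1};
    \node at (9,-3.95) {$\overline{C_6}$};
    \begin{scope}[shift={(11.7,-2.7)}]
      \draw (0,-.8)--(0,.8) to[bend left=35] (0,-.8);
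      \foreach \y in {-.8,-.4,0,.4,.8} {\draw (-1,0)--(0,\y)--(1,0); \fill (0,\y) circle (2pt);}
      \fill (-1,0) circle (2pt);
      \fill (1,0) circle (2pt);
      \node at (0,-1.25) {$\overline{C_5+K_2}$};
    \end{scope}
  \end{tikzpicture}
  \caption{The small graphs of Theorem~\ref{thm:characterization}. Dashed lines are the edges that may be put into $F$.}
  \label{fig:small}
\end{figure}

\begin{theorem}\label{thm:characterization}
  The minimal forbidden induced subgraphs of the class of \hcag s are precisely
  \begin{enumerate}
  \item[(i)] the essential obstacles;
  \item[(ii)] the graphs $C^*\diamond F$, where $C$ is a hole and $F\subseteq E(C)$ leaves some vertex of $C$ uncovered;
  \item[(iii)] the nine graphs $H\diamond F$, where $H$ is the long claw, the twin-$C_5$, or FIS-2, and $F\subseteq E(H)$ covers no vertex of degree three; and
  \item[(iv)] $K_{2,3}$, the domino, FIS-1, $\overline{C_6}$, and $\overline{C_5+K_2}$.
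  \end{enumerate}
  In (ii) and (iii) the set $F$ may be empty.
\end{theorem}

We denote this list by $\cL$. With $|C|=4$, item (ii) gives $C_4^*$, the \emph{net} (a triangle with a pendant vertex at each corner, which is also an essential obstacle), and sun$^*$, where the \emph{sun} is the complement of the net. If $F\ne\emptyset$ and every edge of $E(C)\setminus F$ has an uncovered end, then $C^*\diamond F$ is the net or one of the chordal $\otimes$ graphs discovered by Cao and Krawczyk~\cite{ck3}. Item (ii) thus extends their construction to graphs with $4$-holes.

The characterization of~\cite{cgs} can be recovered from Theorem~\ref{thm:characterization} and its own restriction to circular-arc graphs, which is due to~\cite{lss}. Indeed, essential obstacles are circular-arc graphs, and each graph in (ii)--(iv) is on the list of~\cite{cgs} or contains a wheel or a chordal Lekkerkerker--Boland graph. The theorem also bears on the problem of 1964. By Safe's result, the members of $\cL$ other than essential obstacles are not circular-arc graphs, so we get the following.

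\begin{corollary}
  Every member of $\cL$ that is not an essential obstacle is a minimal non-circular-arc graph. Every other minimal non-circular-arc graph properly contains an essential obstacle.
\end{corollary}

Our second result is that members of $\cL$ can be detected in linear time. As usual, $n$ and $m$ are the numbers of vertices and edges of $G$.

\begin{theorem}\label{thm:algorithm}
  For any graph $G$, one can compute in $O(n+m)$ time either a Helly circular-arc model of $G$ or an induced subgraph of $G$ that belongs to $\cL$.
\end{theorem}

The method of~\cite{cgs} cuts the circle open at the neighborhood of a vertex, and depends on the fact that such a neighborhood cannot go around the circle. Without normality this fails. We work with maximal cliques instead and, unlike~\cite{cgs}, we call an existing recognition algorithm as a subroutine. A \emph{circular arrangement} of a family of cliques is a cyclic order in which the members containing any given vertex are consecutive. A graph is a \hcag\ if and only if the family of all its maximal cliques has a circular arrangement~\cite{gavril}.

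The minimal reasons for a family to have no circular arrangement are known~\cite{tucker,safe-matrices}. They do not directly give induced subgraphs, because they say nothing about the further vertices that make the cliques maximal. Our main observation is that these vertices can be controlled once the smallest configurations have been excluded from the whole graph. Call $G$ \emph{tame} if it contains no member of $\cL$ on at most twelve vertices.

\begin{theorem}\label{thm:certificate}
  Let $G$ be a tame graph. Given a family of maximal cliques of $G$, of total size $s$, that has no circular arrangement, we can find an induced subgraph of $G$ that belongs to $\cL$ in $O(n+m+s)$ time.
\end{theorem}

Section~\ref{sec:algorithm} derives Theorems~\ref{thm:characterization} and~\ref{thm:algorithm} from this statement. For the algorithm we must reduce to the tame case, and we must avoid listing all maximal cliques. One prune-and-search step takes care of both. Theorem~\ref{thm:certificate} is proved in Section~\ref{sec:proof}.

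\section{The recognition algorithm}\label{sec:algorithm}

Graphs are given by adjacency lists. We write $u\sim v$ for adjacency, $N(v)$ and $N[v]$ for the open and closed neighborhoods, and $d(v)$ for the degree. A \emph{non-neighbor} of $v$ is a vertex outside $N[v]$.

From now on, a \emph{point} is a maximal clique of $G$. We use two facts without comment: every clique is contained in a point, and a point that misses $v$ contains a non-neighbor of $v$. Let $S(v)$ be the set of points that contain $v$, and $\overline{S(v)}$ the set of all other points. These are the \emph{positive} and the \emph{negative side} of $v$. If $u$ is a non-neighbor of $v$, then $S(u)\subseteq\overline{S(v)}$.

\begin{definition}
  A \emph{ring} of length $k\ge3$ consists of sides $A_1,\dots,A_k$ of vertices $v_1,\dots,v_k$, a point $K$ in none of these sides, and points $Q_1,\dots,Q_k$ such that
  \[
    Q_i\in A_j\iff j\in\{i,i+1\},
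  \]
  with indices modulo $k$. The point $K$ is its \emph{center}. The ring is \emph{negative} if $v_1,\dots,v_k\in K$, that is, if $A_i=\overline{S(v_i)}$ for all $i$.

  A \emph{tripod} at a vertex $x$ consists of three sides $A_1,A_2,A_3$ and three pairs of points. Both points of the $i$th pair lie in $A_i$ and in neither of the other two sides, and exactly one of them contains $x$.
\end{definition}

We need two results of Safe. The first builds on work of Tucker~\cite{tucker}, Booth and Lueker~\cite{bl}, and Lindzey and McConnell~\cite{lm}.

\begin{theorem}[\cite{safe-matrices}]\label{thm:matrices}
  A family $\cC$ of points has no circular arrangement if and only if there is a ring or a tripod all of whose points belong to $\cC$. If $\cC$ has total size $s$, then in $O(n+s)$ time we can decide whether such a ring or tripod exists, and find one if so.
\end{theorem}

In~\cite{safe-matrices} this is stated for the circular-ones property of an arbitrary binary matrix; we apply it to the incidence matrix of vertices (rows) and members of $\cC$ (columns). Rings are the submatrices obtained from $M_I^*(k)$ by complementing some rows. Tripods are those obtained in the same way from $M_{IV}$, namely $M_{IV}$, $M_V^*$, and their complements.

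\begin{theorem}[\cite{safe-obstacles}]\label{thm:obstacles}
  \leavevmode
  \begin{enumerate}
  \item[(a)] The graphs in items (i) and (iv) are minimal forbidden induced subgraphs of \hcag s.
  \item[(b)] Given an obstacle with its labeling, we can find in it, in linear time, an induced essential obstacle, $C_4^*$, or graph of item (iv).
  \item[(c)] Given a circular-arc graph that is not a \hcag, we can find an induced essential obstacle in linear time.
  \end{enumerate}
\end{theorem}

(FIS-1 is called $G_3$ in~\cite{safe-obstacles}.) We first check that the remaining members of $\cL$ are valid certificates.

\begin{lemma}\label{lem:minimal}
  Every graph in items (ii) and (iii) is a minimal forbidden induced subgraph of \hcag s.
\end{lemma}
\begin{proof}
  Let $G=H\diamond F$ be such a graph, and note that $H$ has no triangle. We regard vertices and edges of $H$ as sets. If $Z$ is a vertex of $H$, an edge of $E(H)\setminus F$, or empty, then
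  \[
    Q_Z:=Z\cup\{b_e: e\in F,\ e\cap Z=\emptyset\}
  \]
  is a clique. Every clique $Q$ of $G$ is contained in $Q_Z$ for $Z=Q\cap V(H)$. A point misses $b_e$ if and only if it meets $e$.

  Let $H=C^*$, with isolated vertex $c$. Call the edges of $F$ and the uncovered vertices of $C$ \emph{beads}. One bead is a single vertex and $|C|\ge4$, so there are at least three beads. The points meeting a given bead form a side, and the point $Q_{\{c\}}$ meets no bead. Two beads that are consecutive on $C$ either share a vertex $Z$ or are joined by an edge $Z\notin F$. In both cases $Q_Z$ is a point that meets exactly these two beads. Hence $G$ has a ring.

  In item (iii), let $x$ have degree three in $H$, let $p_1,p_2,p_3$ be its neighbors in $H$, and let $w_i$ be the other neighbor of $p_i$ in $H$. Put $D_i=\{p_i,w_i\}$ if $p_iw_i\in F$, and $D_i=\{p_i\}$ otherwise. The points meeting $D_i$ form a side $A_i$. The sets $D_i$ are disjoint and have no edges between them, so the three sides are disjoint. Each $A_i$ has a point containing $x$, and a point containing $w_i$, which misses $x$. Hence $G$ has a tripod. In both cases $G$ is not a \hcag, by Theorem~\ref{thm:matrices}.

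  Now let $v\in V(G)$. Let $H'$ be $H-v$ if $v\in V(H)$, and $H$ without the edge $e$ if $v=b_e$. Call a leaf of $H'$ a \emph{thorn} if its neighbor has degree three in $H'$. For each of the four kinds of $H$, deleting the thorns from $H'$ leaves either a disjoint union of paths or a hole with an uncovered vertex $t$. List the vertices and edges of this hole, or of these paths one path after another, in their natural alternating order. Insert the edge of each thorn directly after its end of degree three. In the case of paths, append $\emptyset$. Read the list cyclically.

  The entries containing any given vertex of $H'$ are consecutive. So are the entries meeting any $f\in F$ with $b_f\ne v$, because $f$ is itself an entry or has only one end in $H'$. Drop the entries that belong to $F$, and replace every other entry $Z$ by $Q_Z\setminus\{v\}$. The result is a circular arrangement of some cliques of $G-v$. Every clique of $G-v$ is contained in one of them, since only two kinds of $Z$ are missing from the list. The first is a thorn $y$; its neighbor $x$ is uncovered, so $Q_{\{y\}}\subseteq Q_{\{x,y\}}$. The second is $\emptyset$ in the case of a hole, and there $Q_\emptyset\subseteq Q_{\{t\}}$. Thus all maximal cliques of $G-v$ are listed, and $G-v$ is a \hcag.
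\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
  All members of $\cL$ are minimal forbidden induced subgraphs, by Theorem~\ref{thm:obstacles}(a) and Lemma~\ref{lem:minimal}. Conversely, let $G$ be a minimal forbidden induced subgraph. If $G$ is not tame, it contains a member of $\cL$ by definition. If it is tame, it contains one by Theorem~\ref{thm:certificate}, applied to the family of all points. By minimality, $G$ equals that member.
\end{proof}

We turn to the algorithm. Joeris et al.~\cite{joeris} decide in linear time whether a graph is a \hcag, and produce a Helly model if it is. We take a model to be given by the cyclic order of the ends of its arcs, which are all distinct.

\begin{lemma}\label{lem:prune}
  Let $G$ not be a \hcag. In $O(n+m)$ time we can find an induced subgraph $G'$ that is not a \hcag, and that either has at most twelve vertices or comes with a partition $V_1,\dots,V_{13}$ of its vertices such that every $G'-V_i$ is a \hcag. In the latter case $G'$ is tame.
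\end{lemma}
\begin{proof}
  If $n\le12$, stop. Otherwise sort the vertices by nonincreasing degree and deal them in turn into $V_1,\dots,V_{13}$. Test the thirteen graphs $G-V_i$. If all are \hcag s, stop. If some $G-V_i$ is not, repeat with that graph. A round takes time linear in the size of the current graph.

  Each part has at least $\lfloor n/13\rfloor\ge n/26$ vertices. The degree sums of two parts differ by at most the maximum degree, so each is at least $2m/13-n$. Hence each part is incident with at least $m/13-n/2$ edges. If deleting $V_i$ decreases $n+m$ by $\delta$, it follows that $n\le26\delta$ and $m\le13\delta+13n/2\le182\delta$. So each round multiplies $n+m$ by at most $1-1/208$, and the total time is linear.

  Finally, a set of at most twelve vertices avoids some $V_i$. It therefore induces a \hcag, which is not in $\cL$.
\end{proof}

The same partition supplies enough points.

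\begin{lemma}\label{lem:cover}
  Let $V_1,V_2,V_3$ be disjoint vertex sets such that each $G-V_i$ is a \hcag. In $O(n+m)$ time we can find a family $\cC$ of points of $G$, of total size $O(n+m)$, such that every vertex and every edge lies in a member of $\cC$.
\end{lemma}
\begin{proof}
  Every vertex and every edge belongs to some $G-V_i$. So it suffices, for each $i$, to extend every maximal clique of $G-V_i$ to a point of $G$. Compute Helly models of $G-V_i$ and of $G[V_i]$; the latter is an induced subgraph of $G-V_j$ for $j\ne i$.

  For $v\notin V_i$, let $Z_v$ consist of the vertices of $G-V_i$ whose arcs contain the counterclockwise end of the arc of $v$. Let $W_v$ consist of the vertices of $G$ adjacent to all of $Z_v$. Both sets are subsets of $N[v]$. To compute them, sweep around the circle, maintaining the current set $Z$ of arcs and the number $|N(y)\cap Z|$ for each $y\in V(G)$. Inserting or removing $v$ costs $O(d(v)+1)$. Just after inserting $v$ we have $Z=Z_v$, and $W_v$ consists of the neighbors of $v$ whose counter equals $|Z|$.

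  By the Helly property, the maximal cliques of $G-V_i$ are exactly the sets $Z_v$ with $W_v\subseteq V_i$. For each such $v$, take a maximum clique $Y_v$ of $G[W_v]$, possibly empty, and put the point $Z_v\cup Y_v\subseteq N[v]$ into $\cC$. Repetitions do no harm. To find the cliques $Y_v$, use the model of $G[V_i]$. A single bucket sort puts the ends of the arcs of $W_v$ in cyclic order for all $v$ at once. A scan in $O(|W_v|+1)$ time then finds a position covered by as many arcs of $W_v$ as possible, and by the Helly property these arcs form a maximum clique.
\end{proof}

\begin{figure}[ht]
  \centering
  \fbox{\parbox{.92\linewidth}{\small
    Algorithm \textbf{hcag}$(G)$\\
    \textsc{input}: a graph $G$.\\
    \textsc{output}: a Helly circular-arc model of $G$, or an induced subgraph in $\cL$.\\[1ex]
    1\quad \textbf{if} $G$ is a \hcag\ \textbf{then return} a Helly model;\\
    2\quad replace $G$ by the subgraph of Lemma~\ref{lem:prune};\\
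    3\quad \textbf{if} $|V(G)|\le12$ \textbf{then return} a member of $\cL$ found by brute force;\\
    4\quad compute the family $\cC$ of Lemma~\ref{lem:cover};\\
    5\quad \textbf{if} $\cC$ has a circular arrangement \textbf{then}\\
    \hspace*{3em}\textbf{return} the essential obstacle given by Theorem~\ref{thm:obstacles}(c);\\
    6\quad \textbf{return} the subgraph given by Theorem~\ref{thm:certificate}.
  }}
  \caption{Certifying recognition of \hcag s.}
  \label{fig:algorithm}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
  The algorithm is shown in Fig.~\ref{fig:algorithm}. Step~1 is the algorithm of~\cite{joeris}. After step~2 the graph is still not a \hcag, so step~3, if it applies, succeeds by Theorem~\ref{thm:characterization} and takes constant time. From step~4 on, $G$ is tame and Lemma~\ref{lem:cover} applies. The test in step~5 is done by Theorem~\ref{thm:matrices}. Since $\cC$ covers all vertices and edges, a circular arrangement of $\cC$ gives a circular-arc model of $G$, so Theorem~\ref{thm:obstacles}(c) applies. Otherwise the hypotheses of Theorem~\ref{thm:certificate} hold with $s=O(n+m)$. Every step takes linear time.
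\end{proof}

\section{Proof of Theorem~\ref{thm:certificate}}\label{sec:proof}

Throughout this section $G$ is tame. From Section~\ref{sec:algorithm} we use only the definitions and the quoted Theorems~\ref{thm:matrices} and~\ref{thm:obstacles}. We first exclude rings of length three, then tripods, and finally turn a longer ring into a member of $\cL$. When a ring is given, ``linear time'' means linear in $n+m$ plus the total size of its points.

\begin{lemma}\label{lem:negative}
  Given a negative ring, we can find a member of $\cL$ in linear time. Every negative ring has length at least five.
\end{lemma}
\begin{proof}
  The vertices $v_1,\dots,v_k$ form a clique, and $Q_i$ contains all of them except $v_i$ and $v_{i+1}$. If $Q_i$ contains a common non-neighbor of $v_i$ and $v_{i+1}$, take it as $w_i$. Otherwise take non-neighbors $u_i,z_i\in Q_i$ of $v_i$ and $v_{i+1}$, respectively. This choice takes $O(|Q_i|+d(v_i)+d(v_{i+1}))$ time. We obtain an obstacle on at most $3k$ vertices, in which Theorem~\ref{thm:obstacles}(b) finds a member of $\cL$. As $G$ is tame, $3k>12$.
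\end{proof}

The \emph{trace} of a point on a vertex set is its intersection with that set. Since a triangle is contained in a point, the absence of negative rings of length three says:
\begin{equation}\label{eq:star}
  \text{on no triangle do all three singletons occur as traces.}\tag{$*$}
\end{equation}

The next lemma is essentially the case of $4$-holes in the analysis of neighborhoods on a hole in~\cite[Section~2]{cgs}.

\begin{lemma}\label{lem:square}
  If $C$ is a $4$-hole and $Z$ is a clique of one or two vertices outside $C$, then some vertex of $C$ is adjacent to all of $Z$.
\end{lemma}
\begin{proof}
  As $G$ contains neither $C_4^*$ nor $K_{2,3}$, the neighbors on $C$ of a vertex outside $C$ form a nonempty set of consecutive vertices. Suppose that two adjacent vertices have disjoint sets of neighbors on $C$. If these sets have sizes $1$ and $1$, we get a domino or a twin-$C_5$. Sizes $1$ and $2$ give FIS-1, sizes $2$ and $2$ give $\overline{C_6}$, and sizes $1$ and $3$ give a graph containing $K_{2,3}$.
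\end{proof}

\begin{lemma}\label{lem:three}
  There is no ring of length three.
\end{lemma}
\begin{proof}
  Suppose there is one, on vertices $a,b,c$. The traces of its four points on $\{a,b,c\}$ are either the four subsets of odd size or the four subsets of even size. In both cases $\{a,b,c\}$ is a triangle, and \eqref{eq:star} excludes the first case. So there are points $K,Q_{ab},Q_{bc},Q_{ac}$ with traces $\emptyset,\{a,b\},\{b,c\},\{a,c\}$. By \eqref{eq:star} we may assume that no point has trace $\{b\}$. The situation remains symmetric in $a$ and $c$.

  Choose non-neighbors $a'\in Q_{bc}$, $b'\in Q_{ac}$, and $c'\in Q_{ab}$ of $a$, $b$, and $c$, respectively. The six vertices are distinct. Moreover $a'\not\sim c'$, since a point containing $\{a',b,c'\}$ would have trace $\{b\}$. We make two observations.

  \smallskip
  (A) \emph{If $y$ is a non-neighbor of $a$ adjacent to $b$ and $c$, then every point containing $y$ contains $b$ or $c$.} Indeed, $Q_{ab}$ and $Q_{ac}$ have traces $\{b\}$ and $\{c\}$ on the triangle $\{y,b,c\}$, so \eqref{eq:star} forbids the trace $\{y\}$.

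  (B) \emph{A point that misses $a$ and $c$ also misses $b$, $a'$, $c'$, and $b'$.} For $b$ this is our assumption. For $a'$ it then follows from (A), and for $c'$ by symmetry. For $b'$ apply \eqref{eq:star} to the triangle $\{a,b',c\}$, on which $Q_{ab}$ and $Q_{bc}$ have traces $\{a\}$ and $\{c\}$.
  \smallskip

  Let $Z$ be a smallest subset of $K$ that contains a non-neighbor of $a$ and a non-neighbor of $c$. By (B), none of the six vertices belongs to $Z$ or is adjacent to all of $Z$. If $a'\sim b'$, then the $4$-hole $(a\,b\,a'\,b')$ and $Z$ contradict Lemma~\ref{lem:square}. Hence $a'\not\sim b'$, and likewise $c'\not\sim b'$, so the six vertices induce a sun. If $|Z|=1$, then $G$ contains sun$^*$, a contradiction.

  Thus $Z=\{u,z\}$, where $u$ is adjacent to $c$ but not to $a$, and $z$ is adjacent to $a$ but not to $c$. We have $u\not\sim b$, since otherwise $K$ contradicts (A) with $y=u$. By symmetry $z\not\sim b$. Next, $z\not\sim a'$, since a point containing both would contradict (A) with $y=a'$. By symmetry $u\not\sim c'$. Suppose that $u\sim b'$. Then $z\not\sim b'$, so $(a\,b'\,u\,z)$ is a $4$-hole. The only neighbor of $b$ on it is $a$, which is not adjacent to $a'$, so the clique $\{a',b\}$ contradicts Lemma~\ref{lem:square}. Hence $u\not\sim b'$, and by symmetry $z\not\sim b'$.

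  Only the pairs $ua'$ and $c'z$ are still undetermined. Let $C$ be the cycle $(z\,u\,a'\,b\,c')$, with these two pairs counted as edges, and let $F$ consist of those of them that are not edges of $G$. Then $G$ contains $C^*\diamond F$: the isolated vertex is $b'$, and $a$ and $c$ serve, as needed, as the new vertices for $ua'$ and $c'z$. The vertex $b$ is uncovered, so this is a member of $\cL$ on at most eight vertices, a contradiction.
\end{proof}

The \emph{pattern} of a point with respect to a sequence of sides is the binary word that records which of them contain the point. Since the complement of a side is a side, Lemma~\ref{lem:three} says:
\begin{equation}\label{eq:patterns}
  \begin{array}{c}
    \text{no three sides have all the patterns }000,110,101,011,\\
    \text{and no three sides have all the patterns }111,100,010,001.
  \end{array}\tag{$**$}
\end{equation}

\begin{lemma}\label{lem:tripod}
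  There is no tripod.
\end{lemma}
\begin{proof}
  Suppose there is a tripod at $x$. Its sides $A_1,A_2,A_3$ are pairwise disjoint. Indeed, suppose $P\in A_1\cap A_2$, and let $X$ be the side of $x$ that contains $P$. With respect to $(A_1,A_2,X)$, the point $P$ has pattern $111$, and the three pairs supply $100$, $010$, and $001$. This contradicts \eqref{eq:patterns}.

  Call a side \emph{mixed} if it has both a point containing $x$ and a point missing $x$. Among all triples $A_1,A_2,A_3$ of pairwise disjoint mixed sides, take one with as many positive sides as possible; a side that is positive for some vertex counts as positive. Choose $P_i,P_i'\in A_i$ with $x\in P_i$ and $x\notin P_i'$. We define $p_i\in P_i$ and $w_i\in P_i'$ as follows.
  \begin{itemize}
  \item If $A_i$ is positive, write $A_i=S(p_i)$, and let $w_i\in P_i'$ be a non-neighbor of $x$. Then $p_i\sim w_i$.
  \item Otherwise write $A_i=\overline{S(b_i)}$, and let $p_i\in P_i$ and $w_i\in P_i'$ be non-neighbors of $b_i$. The sides $S(p_i)$ and $S(w_i)$ are subsets of $A_i$, so by our choice neither is mixed. Hence $N[p_i]\subseteq N[x]$ and $w_i\notin N[x]$.
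  \end{itemize}
  In both cases $S(p_i)\subseteq A_i$. So $p_1,p_2,p_3$ are distinct, pairwise nonadjacent neighbors of $x$, while $w_1,w_2,w_3$ are non-neighbors of $x$. If $A_i$ is not positive, we know more:
  \begin{itemize}
  \item $p_i$ is adjacent to none of $w_1,w_2,w_3$, because $N[p_i]\subseteq N[x]$;
  \item $w_i\not\sim p_j$ for $j\ne i$, because $S(w_i)\subseteq A_i$;
  \item $b_i$ lies in every point of the other two sides, so it is distinct from and adjacent to $x$ and each $p_j$, $w_j$, and $b_j$ (if defined) with $j\ne i$. In particular, $w_i\ne w_j$.
  \end{itemize}

  Assume first that $w_i\sim p_j$ for some $i\ne j$, say $w_1\sim p_2$. Then $A_1$ and $A_2$ are positive, and $C=(x\,p_1\,w_1\,p_2)$ is a hole. Since there is no $K_{2,3}$, the only neighbor of $p_3$ on $C$ is $x$. If $A_3$ is positive, then the clique $\{p_3,w_3\}$ contradicts Lemma~\ref{lem:square}. Otherwise that lemma gives $w_3\sim w_1$. Then $C\cup\{p_3,w_3,b_3\}$ induces $H\diamond\{p_3w_3\}$ for a twin-$C_5$ $H$, which is in item (iii).

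  Hence $w_i\not\sim p_j$ whenever $i\ne j$, and it follows that $w_1,w_2,w_3$ are distinct. Let $F$ be the set of pairs $p_iw_i$ for which $A_i$ is not positive. Let $H$ be obtained by adding $F$ to the subgraph induced by $x$ and all $p_i$ and $w_i$. Then $G$ contains $H\diamond F$, and $H$ is a long claw together with some edges among $w_1,w_2,w_3$. We go through the possible numbers of such edges.

  \emph{No edge.} Then $H\diamond F$ is in item (iii).

  \emph{One edge, say $w_1w_2$.} Then $H-p_3$ is $C_5^*$, and $x$ is uncovered. So $G$ contains the graph $(H-p_3)\diamond(F\setminus\{p_3w_3\})$ of item (ii).

  \emph{Two edges, say $w_1w_2$ and $w_1w_3$.} Then $H$ is FIS-2, with $x$ and $w_1$ of degree three. If $p_1w_1\notin F$, then $H\diamond F$ is in item (iii). Otherwise the hole $(b_1\,w_2\,w_1\,w_3)$ and $p_1$ form a $C_4^*$.

  \emph{Three edges.} If $F=\emptyset$, then $H-x$ is a net. A point containing $w_1,w_2,w_3$ lies in every $A_i$ that is not positive, so otherwise we may assume $F=\{p_3w_3\}$. Then $\{b_3,w_1,w_2,w_3,p_1,p_2\}$ induces a sun in which $p_3$ has no neighbor.

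  In each case $G$ contains a member of $\cL$ on at most ten vertices, a contradiction.
\end{proof}

For the next three lemmas, consider a ring of length $k\ge4$, with vertices $v_i$, sides $A_i$, points $Q_i$, and center $K$. For $x\in K$ let
\[
  J(x):=\{i: x\notin Q_i\}.
\]
We call $x\in K$ a \emph{hub} of the ring if $J(x)$ contains all $k$ indices.

\begin{lemma}\label{lem:hub}
  Let $x\in K$.
  \begin{enumerate}
  \item[(a)] If $x$ is a hub, then no point of $A_1\cup\dots\cup A_k$ contains $x$.
  \item[(b)] If $x$ is not a hub, then $J(x)$ consists of at most $k-2$ cyclically consecutive indices.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Patterns are taken with respect to $(\overline{S(x)},A_i,A_{i+1})$.

  (a) Suppose $x\in P\in A_i$. If $P\in A_{i+1}$, then $K,Q_{i-1},Q_{i+1},P$ have patterns $000,110,101,011$, contrary to \eqref{eq:patterns}. So $P\notin A_{i+1}$, and symmetrically $P\notin A_{i-1}$. Each of the pairs $\{Q_{i-2},Q_{i-1}\}$, $\{Q_i,Q_{i+1}\}$, $\{P,K\}$ has exactly one point in $A_i$. Since $k\ge4$, these pairs and the sides $A_{i-1},A_{i+1},S(x)$ form a tripod at $v_i$, contrary to Lemma~\ref{lem:tripod}.

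  (b) We may assume $J(x)\ne\emptyset$. Call the maximal cyclic intervals of $J(x)$ \emph{runs}, and those of its complement \emph{gaps}. If $\{i\}$ were a gap, then $K,Q_{i-1},Q_{i+1},Q_i$ would have patterns $000,110,101,011$. So every gap has at least two indices.

  Suppose there are two or more runs. If $\{i\}$ is a run and $j$ lies in another run, then $Q_i,Q_j,Q_{i-1},Q_{i+1}$ have patterns $111,100,010,001$. So every run has at least two indices as well. Therefore the pairs $\{i-1,i\}$ with exactly one index in $J(x)$ are pairwise disjoint, and there are at least four of them. For any three of them, the sides $A_i$ and the pairs $\{Q_{i-1},Q_i\}$ form a tripod at $x$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
  In linear time we can find either a hub of the given ring or a negative ring whose points are among $K,Q_1,\dots,Q_k$.
\end{lemma}
\begin{proof}
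  Assume there is no hub. Let $D$ be the cycle $(1\,2\cdots k)$. By Lemma~\ref{lem:hub}(b), each nonempty $J(x)$ induces a path of $D$. Every edge $\{i-1,i\}$ of $D$ lies on one of these paths: take $x=v_i$ if $v_i\in K$, and a non-neighbor $x\in K$ of $v_i$ otherwise. Let $J(x_1),\dots,J(x_r)$ be an inclusion-minimal family of these paths that contains all edges of $D$. Clearly $r\ge2$.

  Suppose $r=2$. We may assume $J(x_1)=\{1,\dots,j\}$ with $2\le j\le k-2$. Then $J(x_2)\supseteq\{j,\dots,k,1\}$. The sides $\overline{S(x_1)},A_{j+1},\dots,A_k,A_1$ and the points $Q_j,\dots,Q_k,Q_1$ form a ring with center $K$. It has length $k-j+2\ge4$, and $x_2$ is a hub of it. Lemma~\ref{lem:hub}(a), applied to this ring, shows that no point of $\overline{S(x_1)}$ contains $x_2$. So $J(x_1)\subseteq J(x_2)$, contrary to minimality.

  Hence $r\ge3$. Each $J(x_t)$ has an edge $f_t$ that lies on no other path of the family. Number the paths so that $f_1,\dots,f_r$ are in cyclic order. The component of $D-\{f_1,\dots,f_r\}$ between $f_t$ and $f_{t+1}$ meets only $J(x_t)$ and $J(x_{t+1})$, in an initial and a final segment, respectively. These two segments contain all its edges, so they share an index $i_t$. The sides $\overline{S(x_t)}$ and the points $Q_{i_t}$ form a negative ring with center $K$.

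  One pass through $Q_1,\dots,Q_k$ produces, for all $x\in K$, the sorted list of indices outside $J(x)$. This reveals a hub or the ends of all the paths. These ends divide $D$ into at most $2|K|$ segments. Count the paths through each segment. Then examine the paths one at a time, discarding a path and updating the counts whenever all its segments have count at least two. This yields a minimal family in $O(k+|K|^2)$ time, which is $O(n+m)$ because $K$ is a clique.
\end{proof}

It remains to deal with a hub. This is where the unbounded family (ii) comes from.

\begin{lemma}\label{lem:extract}
  Given the ring and a hub $c$ of it, we can find a member of $\cL$ in linear time.
\end{lemma}
\begin{proof}
  We choose \emph{representatives} $\ell_i\in Q_{i-1}$ and $r_i\in Q_i$ for each $i$. If $v_i\notin K$, put $\ell_i=r_i=v_i$. If $v_i\in K$, let them be non-neighbors of $v_i$, subject to one rule: if $v_i,v_{i+1}\in K$ and $Q_i$ contains a common non-neighbor of both, then one such vertex serves as both $r_i$ and $\ell_{i+1}$. Let $R$ be the set of all representatives. In all cases
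  \[
    S(\ell_i)\cup S(r_i)\subseteq A_i.
  \]
  Hence $R\cap K=\emptyset$, and by Lemma~\ref{lem:hub}(a) the hub $c$ has no neighbor in $R$. Also $c$ is none of the $v_i$, since each $v_i$ lies in some $Q_j$.

  \smallskip
  \emph{Claim 1. If $v_h\in K$, then $\ell_h$ and $r_h$ are its only non-neighbors in $R$.}

  By symmetry, consider a non-neighbor $r_i$ with $i\ne h$. Then $v_h\notin Q_i$, so $h=i+1$. If $v_i\notin K$, then $r_i=v_i$ and $v_h$ both lie in $Q_{i-1}$, which is impossible. So $v_i\in K$, and the rule gives $r_i=\ell_h$. This proves Claim~1.
  \smallskip

  Let $R^+$ be obtained from $G[R]$ by adding the edge $\ell_ir_i$ whenever these two vertices are distinct and nonadjacent.

  \smallskip
  \emph{Claim 2. The graph $R^+$ has a hole.}

  If $r_i$ is a representative for $j$, then $Q_i\in A_j$, so $j\in\{i,i+1\}$. Likewise, $\ell_i$ can be a representative only for $i-1$ and $i$. Thus representatives for different indices coincide only in the form $r_i=\ell_{i+1}$. So the sets $M_i:=\{\ell_i,r_i\}\setminus\{\ell_{i+1}\}$ partition $R$, and $\ell_i\in M_i$. Each $M_i$ is connected in $R^+$. It is joined to $M_{i+1}$ by the edge $r_i\ell_{i+1}$ if $r_i\ne\ell_{i+1}$, and by $\ell_ir_i$ otherwise. Contract each $M_i$ to a vertex $i$, and call the resulting graph $\Gamma$. Then $(1\,2\cdots k)$ is a cycle of $\Gamma$. Moreover, $A_i\cap A_j\ne\emptyset$ for every edge $ij$ of $\Gamma$: an edge of $G$ lies in a point, and an added edge can only join consecutive indices.

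  Every triangle of $\Gamma$ has the form $\{i-1,i,i+1\}$. To see this, note that its three sides intersect pairwise and miss $K$, so by \eqref{eq:patterns} they have a common point. If the triangle is not of the stated form, then for each of its vertices $i$, one of $Q_{i-1},Q_i$ lies in $A_i$ and in neither of the other two sides. This gives the patterns $111,100,010,001$, which is impossible.

  Suppose that $R^+$ is chordal. Contraction preserves chordality, so $\Gamma$ is chordal. In a chordal graph, every edge of a cycle forms a triangle with a third vertex of that cycle. Applying this to the edge $12$ and shifting indices, we may assume that $13$ is an edge. Applying it to the edge $13$ of the cycle $(1\,3\,4\cdots k)$ gives a triangle $\{1,3,j\}$ with $4\le j\le k$, which forces $k=4$.

  Take $P\in A_1\cap A_3$. Then $P\in A_2$, since otherwise $K,Q_1,P,Q_2$ violate \eqref{eq:patterns} for $(A_1,A_2,A_3)$. Similarly $P\in A_4$. With respect to $(A_1,A_2,A_3,A_4)$, the points $K,P,Q_1,Q_2,Q_3,Q_4$ therefore have the patterns
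  \[
    0000,\quad 1111,\quad 1100,\quad 0110,\quad 0011,\quad 1001.
  \]
  In any two positions all four combinations occur. So $v_1,\dots,v_4$ are pairwise adjacent and lie in a common point $K'$. In any three cyclically consecutive positions, the six points show all patterns except $101$ and $010$. By \eqref{eq:patterns}, $K'$ shows neither of these two, so the pattern of $K'$ is one of the six above. Up to rotation it is $0000$, $1111$, or $1100$.

  A point misses $v_i$ exactly when its pattern differs from that of $K'$ in position~$i$. In the first two cases, $Q_1,\dots,Q_4$ differ from $K'$ in the pairs of positions $12,23,34,41$, in some order. In the third case, $K,Q_4,P,Q_2$ differ from $K'$ in the pairs $12,24,43,31$. Either way we have a negative ring of length four with center $K'$, contrary to Lemma~\ref{lem:negative}. This proves Claim~2.
  \smallskip

  Let $C$ be any hole of $R^+$, and let $F$ be the set of its edges that are not edges of $G$. Each $e\in F$ equals $\ell_hr_h$ for some $v_h\in K$; put $b_e=v_h$. By Claim~1, $b_e$ is adjacent to all vertices of $C$ except the ends of $e$. In particular these vertices are distinct. They lie in the clique $K$ together with $c$. Hence $C$, the vertices $b_e$, and $c$ induce $C^*\diamond F$ in $G$.

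  If some vertex of $C$ is uncovered, we return this graph, which is in item (ii). Otherwise $|F|\ge2$, and we discard $c$ and return $C\diamond F$. If $|F|=2$, then $|C|=4$ and $C\diamond F$ is a domino. If $|F|\ge3$, then it is an essential obstacle with core $\{b_e:e\in F\}$, ordered along $C$. Indeed, two consecutive edges of $F$ either share a vertex, which serves as $w_i$, or are joined by a single edge of $C$, which serves as $u_iz_i$; and there are no other edges between witnesses.

  The representatives are found in linear time as in Lemma~\ref{lem:negative}. The graph $R^+$ has at most $m+k$ edges, so a hole of it can be found in linear time~\cite{ty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certificate}]
  Theorem~\ref{thm:matrices} finds a ring or a tripod whose points belong to the given family. By Lemmas~\ref{lem:three} and~\ref{lem:tripod}, it is a ring of length at least four. Lemma~\ref{lem:dichotomy} then yields a negative ring or a hub. We finish with Lemma~\ref{lem:negative} in the first case and with Lemma~\ref{lem:extract} in the second. All points handled by these procedures belong to the given family, so the total time is $O(n+m+s)$.
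\end{proof}

\end{document}
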